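\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3cm, headsep=0.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Cone}{\operatorname{Cone}}

\title[Arbitrary subsets in 2D]{Curvature and convexity of arbitrary subsets in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Lipschitz connected subset with trivial first homology of a two-dimensional contractible CAT($\kappa$) space has a CAT($\kappa$) completion in its intrinsic metric, whether or not it is closed. We prove the same for Busemann spaces and for spaces with a convex geodesic bicombing.
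\end{abstract}

\maketitle

\section{Introduction}

We study which convexity properties of a two-dimensional metric space pass to its subsets. For a subset $A$, we write $\hat A$ for $A$ with the induced intrinsic metric. Our main result is the following.

\begin{thm}\label{thm_main}
Let $X$ be a complete, contractible, two-dimensional metric space. Let $A\subset X$ be an arbitrary Lipschitz connected subset with $H_1(A)=0$, and let $Y$ be the completion of $\hat A$.
\begin{enumerate}
\item If $X$ is CAT($\kappa$), then so is $Y$.
\item If $X$ has a convex bicombing, then so does $Y$.
\item If $X$ is a Busemann space, then so is $Y$.
\end{enumerate}
\end{thm}

No local compactness is assumed. Bicombings are understood to be consistent and reversible, see Section~\ref{sec_metric}.

If $A$ is closed, then $Y=\hat A$ and (1) is the main theorem of Lytchak and Stadler \cite{LS}, on which our proof of (1) builds. Their theorem was preceded by results of Bishop \cite{Bishop} and Ricks \cite{Ricks_planar,Ricks} on subsets of the plane and of polyhedral complexes. A forerunner for non-closed sets is the result of Lytchak and Wenger that a non-positively curved open disc has a CAT(0) completion \cite[Section~12]{LW}. One cannot deduce (1) from \cite{LS} by taking closures, since the closure of a slit annulus has non-trivial homology. The proof in \cite{LS} fills a Jordan curve by means of an infinite subdivision, and it needs closedness to place the limiting disc in $A$.

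As far as we know, (2) and (3) are new even for compact subsets. The argument of \cite{LS} rests on Reshetnyak's majorization and gluing theorems, which are not available for these spaces. Convex bicombings exist on all normed spaces and on all proper injective spaces of finite combinatorial dimension \cite{DL}. Moreover, there are two-dimensional Busemann spaces which are not affinely equivalent to any CAT(0) space \cite{IL}.

The two topological hypotheses of Theorem~\ref{thm_main} can be replaced by a single sharp one. Set $D_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$. Set $D_\kappa=\infty$ for $\kappa\leq 0$ and for spaces with a convex bicombing. We call a closed curve \emph{short} if its length is less than $2D_\kappa$, and a closed ball \emph{small} if its radius is less than $D_\kappa/2$. A subset $A\subset X$ has \emph{no holes} if, for every short Jordan curve $\Ga\subset A$ and every $p\in X\setminus A$, there is a small ball $B\supset\Ga$ such that $\Ga$ is null-homologous modulo $2$ in $B\setminus\{p\}$. For $D_\kappa=\infty$, this just asks that $\Ga$ be null-homologous modulo $2$ in $X\setminus\{p\}$.

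\begin{thm}\label{thm_sharp}
Let $\mathcal C$ be the class of CAT($\kappa$) spaces, of complete spaces with a convex bicombing, or of Busemann spaces. Let $X\in\mathcal C$ be two-dimensional and let $A\subset X$ be Lipschitz connected. Consider the following statements.
\begin{itemize}
\item[(a)] $A$ has no holes.
\item[(b)] Every short closed curve in $A$ lies in a compact, Lipschitz connected set $E\subset A$ with $\hat E\in\mathcal C$.
\item[(c)] The completion of $\hat A$ belongs to $\mathcal C$.
\end{itemize}
Then {\rm (a)} and {\rm (b)} are equivalent and imply {\rm (c)}. If $A$ is closed, then all three are equivalent.
\end{thm}

For closed subsets of CAT($\kappa$) spaces, the sufficiency of a condition like (a) is implicit in the proof of \cite{LS}. The punctured plane shows that (c) does not imply (a) for general $A$. By (b), the discs which fill curves in $A$ can be found in $A$ itself, and not merely in its completion:

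\begin{cor}\label{cor_major}
Let $A$ be any subset without holes of a two-dimensional CAT($\kappa$) space. Then every short closed curve in $A$ is majorized, within $A$, by a convex subset of the model surface $M^2_\kappa$.
\end{cor}

The proof also has a topological consequence. For CAT(0) spaces, its first half is contained in \cite{LS}.

\begin{cor}\label{cor_open}
Let $X$ be a complete two-dimensional space with a convex bicombing. Then every connected open set $O\subset X$ is aspherical. If $H_1(O)=0$, then $O$ is also simply connected.
\end{cor}

The bound on the dimension cannot be relaxed, as the complement of a ball in $\R^3$ shows.

\bigskip

\noindent{\bf Sketch of proof.}
Every one-cycle in $X$ has a smallest filling. Given a compact set $K\subset A$ and a point $p\notin A$, we take the geodesic cone from $p$ over $K$ and remove a tiny ball around its tip. We show that this truncated cone contains the filling of each of its cycles, unless that filling contains $p$. The intersection of all truncated cones is therefore a compact subset of $A$ without holes.

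Next we show that in a set without holes, an arc which admits no straight shortcut is determined by its endpoints. Coning off a curve along such \emph{taut} arcs gives a compact contractible subset of $A$, and in the CAT($\kappa$) case we can then quote \cite{LS}. In the other two cases we prove directly that the taut arcs form a convex bicombing. Here the main point is that in a finite union of convex sets taut arcs are polygons whose corners stay fixed when an endpoint is moved slightly.

\section{Metric geometry}\label{sec_metric}

\subsection{Basics and notation}
General references are \cite{BH} and \cite{AKP}. We write $|x,y|$ or $|x,y|_X$ for distances. The open ball, the closed ball and the distance sphere of radius $r$ around $x$ are $B_r(x)$, $\bar B_r(x)$ and $S_r(x)$, and $\bar N_r(K)$ is the closed $r$-neighborhood of $K$. Unless stated otherwise, curves are defined on $[0,1]$. We denote length by $\ell$ and the uniform distance of two curves by $\|\al,\beta\|$. If $\ga$ is the constant speed parametrization of an $L$-Lipschitz curve $\beta$, then
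\begin{equation}\label{eq_repar}
\|\beta,\ga\|\leq L-\ell(\beta),
\end{equation}
because $\ell(\beta)-L(1-t)\leq\ell(\beta|_{[0,t]})\leq Lt$.

A set is \emph{Lipschitz connected} if any two of its points are joined in it by a rectifiable curve. The maximal Lipschitz connected subsets of a set are its \emph{Lipschitz components}. Those of a closed subset of a complete space are complete in their intrinsic metrics.

We call a metric space \emph{two-dimensional} if all its compact subsets have covering dimension at most two. For CAT($\kappa$) spaces this means dimension at most two in the sense of Kleiner \cite{Kleiner}.

CAT($\kappa$) spaces are complete by convention. Their small balls are convex and contractible. A short closed curve of length $l$ lies in a small ball, namely the ball of radius $l/4$ around the midpoint of two points which bisect the curve. A complete intrinsic space is CAT($\kappa$) if and only if it satisfies the \emph{four-point condition} \cite[II.1.11]{BH}: for every quadrilateral of perimeter less than $2D_\kappa$ there is a quadrilateral in $M^2_\kappa$ with the same side lengths whose diagonals are at least as long. We will use the following result.

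\begin{thm}[{\cite[Theorem~1]{LS}}]\label{thm_LS}
If $E$ is a closed, Lipschitz connected subset of a two-dimensional contractible CAT($\kappa$) space and $H_1(E)=0$, then $\hat E$ is CAT($\kappa$).
\end{thm}

\subsection{Convex bicombings}
A \emph{convex bicombing} on $X$ selects for all $x,y\in X$ a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, subject to three conditions. It is \emph{reversible}: $\sigma_{yx}(t)=\sigma_{xy}(1-t)$. It is \emph{consistent}: restrictions of selected geodesics are selected, up to affine reparametrization. Finally, all functions $t\mapsto|\sigma_{xy}(t),\sigma_{x'y'}(t)|$ are convex. Given the first two conditions, the third is equivalent to
\begin{equation}\label{eq_conical}
|\sigma_{oy}(t),\sigma_{oz}(t)|\leq t\cdot|y,z|\qquad\text{for all }o,y,z,t.
\end{equation}
A \emph{Busemann space} is a complete, uniquely geodesic space whose geodesics form a convex bicombing.

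The image of $\sigma_{xy}$ is called the \emph{segment} $xy$. Convexity of sets and functions always refers to segments. The distance function to a convex set is convex.

A \emph{local convex bicombing} consists of convex bicombings on balls $B_{r_x}(x)$, one for every point $x$, any two of which agree on the pairs of points lying in both balls. Miesch proved the following version of the Cartan--Hadamard theorem.

\begin{thm}[{\cite[Theorem~1.1]{Miesch}}]\label{thm_CH}
A local convex bicombing on a complete, simply connected intrinsic space extends to a convex bicombing.
\end{thm}

\subsection{Admissible spaces and taut arcs}
We call a two-dimensional space $X$ \emph{admissible} if it is either complete and equipped with a convex bicombing, or a small ball in a CAT($\kappa$) space. In the second case $\sigma_{xy}$ denotes the unique geodesic, and we again call its image a segment. Admissible spaces have the following properties.
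\begin{itemize}
\item[(P1)] A curve which is locally a segment is a segment.
\item[(P2)] There is $\Lambda\geq 1$ with $|\sigma_{oy}(t),\sigma_{oz}(t)|\leq\Lambda t\cdot|y,z|$ for all $o,y,z,t$.
\item[(P3)] Small balls are convex.
\end{itemize}
For a bicombing, (P1) holds because the distance between the curve and the segment with the same endpoints is a locally convex function. For a small ball, (P1) and (P2) follow from comparison, since its diameter is less than $D_\kappa$.

By (P2), segments depend continuously on their endpoints. So for a non-empty compact set $K$, the \emph{cone} $\Cone(x,K)=\bigcup_{k\in K}xk$ is compact and contractible.

An arc $\ga\subset A$ is \emph{taut in $A$} if every segment which lies in $A$ and joins two points of $\ga$ is contained in $\ga$. Single points count as arcs. Subarcs of taut arcs are taut, and segments in $A$ are taut. If $X$ is uniquely geodesic, then every shortest curve in $A$ is taut.

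\section{Tightening of curves}

In this section $X$ is a complete space of any dimension with a convex bicombing.

Given a curve $\al$ and a compact interval $I\subset[0,1]$, we obtain $T_I\al$ by replacing $\al|_I$ with the constant speed segment having the same endpoints. These are the moves of Birkhoff's curve shortening. By convexity,
\[\|T_I\al,T_I\beta\|\leq\|\al,\beta\|.\]
We write $\beta\preceq\al$ if $\beta$ is a uniform limit of curves obtained from $\al$ by finitely many moves, possibly none. By the inequality above, the relation $\preceq$ is transitive and passes to uniform limits of pairs of curves. If $\beta\preceq\al$, then $\beta$ has the same endpoints as $\al$, has no larger Lipschitz constant, and lies in every closed convex set containing $\al$.

The next lemma substitutes for both compactness and uniform convexity.

\begin{lem}\label{lem_jumps}
For all $L,\eps>0$ there is a number $\nu(L,\eps)$, independent of $X$, with the following property. If $\al_0\succeq\al_1\succeq\dots\succeq\al_k$ and $\al_0$ is $L$-Lipschitz, then $\|\al_i,\al_{i+1}\|>\eps$ holds for at most $\nu(L,\eps)$ indices $i$.
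\end{lem}

\begin{proof}
We say that a continuous function $\phi:[0,1]\to\R$ \emph{controls} a curve $\al$ if $t\mapsto|\al(t),c(t)|-\phi(t)$ is convex for every constant speed segment $c$ defined on a subinterval of $[0,1]$. Define $T_I\phi$ by linear interpolation on $I$.

Suppose that $\phi$ controls $\al$. Taking for $c$ the restriction of $T_I\al$ to $I$, we get
\begin{equation}\label{eq_control}
|\al(t),T_I\al(t)|\leq\phi(t)-T_I\phi(t)\qquad\text{for all }t.
\end{equation}
Hence, for arbitrary $c$,
\[|T_I\al(t),c(t)|-T_I\phi(t)\geq|\al(t),c(t)|-\phi(t).\]
The left side is convex on $I$, and equality holds outside the interior of $I$. A continuous function which is locally touched from below by a convex function at every point is convex. Thus $T_I\phi$ controls $T_I\al$.

Fix an integer $m>4L/\eps$ and let $\beta_0$ be the polygon inscribed in $\al_0$ at the times $j/m$. It is $L$-Lipschitz and $\|\al_0,\beta_0\|<\eps/4$. It is controlled by
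\[\phi_0(t)=L\sum_{j=0}^m\big(1-|t-j/m|\big).\]
Indeed, at a node $s=j/m$ the inequality $|\beta_0(t),c(t)|\geq|\beta_0(s),c(t)|-L|t-s|$ provides the required convex function touching from below.

Choose inductively compositions $S_i$ of moves such that $\beta_{i+1}=S_i\beta_i$ satisfies $\|\al_{i+1},\beta_{i+1}\|<\eps/4$, and put $\phi_{i+1}=S_i\phi_i$. By \eqref{eq_control}, the functions $\phi_i$ decrease, and $\max(\phi_i-\phi_{i+1})>\eps/2$ whenever $\|\al_i,\al_{i+1}\|>\eps$. So the functions $\phi_i$ with such indices are pairwise more than $\eps/2$ apart. They all belong to the compact set of $(m+1)L$-Lipschitz functions $[0,1]\to[0,(m+1)L]$, which bounds their number.
\end{proof}

A curve $\beta$ in a family $\mathcal F$ is \emph{minimal} if no other $\beta'\in\mathcal F$ satisfies $\beta'\preceq\beta$.

\begin{cor}\label{cor_min}
Let $\mathcal F$ be a family of curves which is closed under uniform convergence. For every Lipschitz curve $\al\in\mathcal F$ there is a minimal $\beta\in\mathcal F$ with $\beta\preceq\al$. If $\mathcal F$ consists of all curves in a closed set $H$, then $\beta$ is a monotone parametrization of an arc which is taut in $H$.
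\end{cor}

\begin{proof}
Put $\al_0=\al$ and choose $\al_{i+1}\preceq\al_i$ in $\mathcal F$ such that $\|\al_i,\al_{i+1}\|$ is at least half of the supremum of its possible values. By Lemma~\ref{lem_jumps}, applied to subsequences, $(\al_i)$ is a Cauchy sequence. Its limit $\beta\in\mathcal F$ satisfies $\beta\preceq\al_i$ for all $i$. If $\beta'\preceq\beta$ lies in $\mathcal F$, then $\|\al_i,\beta'\|\leq2\|\al_i,\al_{i+1}\|\to0$, so $\beta'=\beta$.

In the situation of the last statement, $T_{[a,b]}\beta=\beta$ whenever the segment $\beta(a)\beta(b)$ lies in $H$. In particular, $\beta$ is constant on $[a,b]$ if $\beta(a)=\beta(b)$. The claim follows.
\end{proof}

\section{Fillings of cycles}

In this section and the next, $X$ is an admissible space.

We use \v Cech homology $\check H_*$ with coefficients in $\Z/2$. On compact pairs it is an exact homology theory which commutes with inverse limits and vanishes above the covering dimension. Any two compact sets have a Mayer--Vietoris sequence. For all this see \cite[Chapters~IX and~X]{ES}.

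A \emph{cycle} on a compact set $K\subset X$ is an element $z\in\check H_1(K)$. It \emph{bounds} in a compact set $P\supset K$ if its image in $\check H_1(P)$ is zero. A closed curve defines a cycle on its image.

\begin{lem}\label{lem_filling}
For every cycle $z$ on $K$ there is a smallest compact set $F(z)\supset K$ in which $z$ bounds.
\end{lem}

\begin{proof}
A compact set $P$ lies in a cone $C$, and $\check H_3(C,P)=\check H_2(C)=0$. Hence $\check H_2(P)=0$. By Mayer--Vietoris, if $z$ bounds in $P$ and in $Q$, then it bounds in $P\cap Q$. It bounds in any cone over $K$. By continuity of \v Cech homology, it bounds in the intersection of all compact sets in which it bounds.
\end{proof}

We call $F(z)$ the \emph{filling} of $z$. It is a variant of the support sets used in \cite{BKS,Huang,Ricks,LS}. Note that $F(z)\subset\Cone(x,K)$ for every $x\in X$.

\begin{lem}\label{lem_slice}
Let $z$ be a cycle on $K$. Suppose that $F(z)=P\cup Q$, where $P,Q$ are compact and $K\subset P$. Then $Q$ is the filling of a cycle on $P\cap Q$.
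\end{lem}

\begin{proof}
By Mayer--Vietoris, there is a cycle $z'$ on $P\cap Q$ which bounds in $Q$ and has the same image in $\check H_1(P)$ as $z$. Thus $P\cap Q\subset F(z')\subset Q$. Since $z$ bounds in $P\cup F(z')$, we also have $Q\setminus P\subset F(z')$.
\end{proof}

For CAT($\kappa$) spaces the following extension property is known, see \cite{BKS,Huang} and \cite[Section~4]{LS}. The argument carries over to our setting.

\begin{lem}\label{lem_ext}
Let $z$ be a cycle on $K$, let $p\in F(z)\setminus K$ and let $x\neq p$. Then there is $k\in K$ with $p\in xk$ and $pk\subset F(z)$.
\end{lem}

\begin{proof}
Write $M=F(z)$ and let $0<\rho\leq|p,K|$. By Lemma~\ref{lem_slice}, the set $M\cap\bar B_\rho(p)$ is the filling of a cycle on $M\cap S_\rho(p)$. It therefore lies in the cone from $x$ over $M\cap S_\rho(p)$. So $p\in xq$ for some $q\in M$ with $|p,q|=\rho$.

Fix $\eps>0$. Starting from $p_0=p$, we find points $p_i\in M$ with $p_i\in xp_{i+1}$ and $|p_i,p_{i+1}|=\min\{\eps,|p_i,K|\}$. Since $M$ is bounded, they reach or converge to a point $k_\eps\in K$. We have $p\in xk_\eps$ and $pk_\eps\subset\bar N_\eps(M)$. Let $k$ be a partial limit of $k_\eps$ as $\eps\to0$.
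\end{proof}

The next result produces straight shortcuts. Its proof develops the lemma on antipodal directions at the end of \cite[Section~4]{LS}.

\begin{prop}\label{prop_chord}
Let $z$ be a cycle on $K=K^+\cup K^-$, where $K^\pm$ are compact. Then every point $p\in F(z)\setminus K$ lies on a segment in $F(z)$ which has both endpoints in $K^+$ or both endpoints in $K^-$.
\end{prop}

\begin{proof}
Write $M=F(z)$. Call two points \emph{opposite} if the segment between them contains $p$. For $0<\rho<|p,K|$ consider the compact sets
\[K^\pm_\rho=\{k\in K^\pm:\ pk\subset M\cup\bar B_\rho(p)\}.\]
Suppose that the claim fails. By compactness, we can fix $\rho$ so small that neither $K_\rho^+$ nor $K_\rho^-$ contains a pair of opposite points. Put
\[\Si=M\cap S_\rho(p),\qquad\Si^\pm=\Si\cap\Cone(p,K^\pm_\rho).\]
Lemma~\ref{lem_ext}, applied at the points of $\Si$, gives $\Si=\Si^+\cup\Si^-$.

The compact sets $\Si^\pm$ are disjoint. Otherwise some $q\in\Si$ lies on segments $pk^+$ and $pk^-$ with $k^\pm\in K^\pm_\rho$. Extend $qp$ beyond $p$ inside $M$ to a point $k\in K$. Then $k\in K^+_\rho\cup K^-_\rho$, and by (P1) it is opposite to both $k^+$ and $k^-$. This is impossible.

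Again by (P1), neither of the sets $\Si^\pm$ contains opposite points. Hence the cone over $\Si^\pm$ from one of its own points misses $p$. Therefore every cycle on $\Si$ bounds in a compact set which misses $p$. But $M\cap\bar B_\rho(p)$ is the filling of such a cycle by Lemma~\ref{lem_slice}, a contradiction.
\end{proof}

A subset of $X$ is \emph{full} if it contains the filling of each short Jordan curve lying in it. Compact contractible sets are full. So are sets which are \emph{star-shaped}, that is, unions of segments issuing from one point.

\begin{cor}\label{cor_unique}
Two taut arcs of length less than $D_\kappa$ in a full set $A$ coincide if they have the same endpoints.
\end{cor}

\begin{proof}
Otherwise they have subarcs $\ga^+$ and $\ga^-$ which form a short Jordan curve $\Ga$. Its filling lies in $A$ and is larger than $\Ga$. By Proposition~\ref{prop_chord}, one of the arcs $\ga^\pm$ is not taut.
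\end{proof}

\begin{cor}\label{cor_taut}
Let $X$ have a convex bicombing and let $H\subset X$ be closed and full. Then any two points $x,y$ in a Lipschitz component of $H$ are joined by exactly one rectifiable arc which is taut in $H$. Its constant speed parametrization $\ga^H_{xy}$ has the following properties.
\begin{itemize}
\item[(i)] If $\al$ is a Lipschitz curve in $H$ from $x$ to $y$, then some monotone parametrization $\beta$ of $\ga^H_{xy}$ satisfies $\beta\preceq\al$. In particular, $\ga^H_{xy}$ is a shortest curve in $H$, and it lies in every closed convex set containing $\al$.
\item[(ii)] $\ga^H_{xy}$ is minimal among all curves in $H$.
\end{itemize}
\end{cor}

\begin{proof}
Existence, uniqueness and (i) follow from Corollaries~\ref{cor_min} and~\ref{cor_unique}, and $\beta$ can be chosen minimal. For $\al=\ga^H_{xy}$, inequality \eqref{eq_repar} gives $\beta=\ga^H_{xy}$. This proves (ii).
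\end{proof}

\section{Compact subsets}

\subsection{Truncated cones}
Fix a non-empty compact set $K\subset X$ and a point $p\notin K$. Put $C=\Cone(p,K)$ and $R=|p,K|$. Let $\mathcal G$ be the compact set of unit speed curves $c:[0,R]\to X$ which run along the initial parts of the segments $pk$, $k\in K$.

Near $p$, such curves can branch only at small angles. Related compactness arguments are used for geodesically complete spaces in \cite{LN,FG}.

\begin{lem}\label{lem_branch}
There is $0<r<\min\{R,D_\kappa/2\}$ with the following property. If $c,c'\in\mathcal G$ and $c(s)=c'(s)$ for some $0<s<r$, then $|c(r),c'(r)|<(r-s)/2$.
\end{lem}

\begin{proof}
Otherwise there are $0<s_n<r_n\to0$ and $c_n,c_n'\in\mathcal G$ with $c_n(s_n)=c'_n(s_n)$ and $|c_n(r_n),c'_n(r_n)|\geq(r_n-s_n)/2$. We may assume that $c_n\to c$ and $c'_n\to c'$. For fixed $u\in(0,R]$ and large $n$, property (P2) at the point $c_n(s_n)$ gives
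\[\frac{r_n-s_n}2\leq\Lambda\cdot\frac{r_n-s_n}{u-s_n}\cdot|c_n(u),c'_n(u)|.\]
Hence $|c(u),c'(u)|\geq u/(2\Lambda)$ for all $u$. We put $u=s_n$ and use (P2) at $p$:
\[\frac{s_n}{2\Lambda}\leq|c(s_n),c_n(s_n)|+|c'_n(s_n),c'(s_n)|\leq\frac{\Lambda s_n}R\big(|c(R),c_n(R)|+|c'_n(R),c'(R)|\big).\]
This fails for large $n$.
\end{proof}

With this $r$, we call $C_p=C\setminus B_r(p)$ the \emph{truncated cone}. It is compact, contains $K$ and misses $p$.

\begin{lem}\label{lem_trunc}
Let $z$ be a cycle on a compact subset of $C_p$. If $p\notin F(z)$, then $F(z)\subset C_p$.
\end{lem}

\begin{proof}
Since $C$ is contractible, $M=F(z)$ lies in $C$. Suppose that $s=|p,M|$ satisfies $0<s<r$, and put $\eps=(r-s)/2$. By Lemma~\ref{lem_slice}, the set $Q=M\cap\bar B_r(p)$ is the filling of a cycle $z'$ on $\Si=M\cap S_r(p)$.

Let $\pi:Q\to S_s(p)$ be the projection along segments towards $p$, and put $\Si'=\pi(\Si)$. As $Q\subset\Cone(p,\Si)$, we have $\pi(Q)=\Si'$. So $\pi:\Si\to\Si'$ factors through $Q$ and sends $z'$ to zero. By Lemma~\ref{lem_branch}, the fibers of this map have diameter less than $\eps$.

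We construct an approximate inverse. Cover $\Si'$ by non-empty open subsets $O_1,\dots,O_m$ whose preimages in $\Si$ have diameter less than $\eps$, and pick a point $a_i$ in the preimage of $O_i$. Choose continuous functions $\psi_i:\Si'\to[0,1]$ which vanish outside $O_i$ and satisfy $\max_i\psi_i\equiv1$. Define maps $g_i:\Si'\to X$ by
\[g_0(y)=a_1,\qquad g_i(y)=\sigma_{g_{i-1}(y)a_i}(\psi_i(y)).\]
Let $w\in\Si$ and $y=\pi(w)$. All points $a_i$ with $\psi_i(y)>0$ lie in the convex ball $\bar B_\eps(w)$, and $g_j(y)=a_j$ for one such index $j$. Hence $g_m(\pi(w))\in\bar B_\eps(w)$.

Join the inclusion of $\Si$ to $g_m\circ\pi$ by the homotopy along segments. Its image is a compact subset of $\bar N_\eps(\Si)$, and $z'$ bounds in it because $\pi_*z'=0$. Thus $Q\subset\bar N_\eps(\Si)$, which gives the contradiction $s\geq r-\eps$.
\end{proof}

\begin{prop}\label{prop_hull}
Let $A\subset X$ be full. Then every compact set $K\subset A$ is contained in a compact full set $H\subset A$.
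\end{prop}

\begin{proof}
If $A=X$, take a cone over $K$. Otherwise put $H=\bigcap_{p\notin A}C_p$. This set is compact and $K\subset H\subset A$. The filling of a short Jordan curve in $H$ lies in $A$, so it misses every $p\notin A$. By Lemma~\ref{lem_trunc}, it lies in $H$.
\end{proof}

\subsection{Contractible subsets}

\begin{prop}\label{prop_contr}
Let $A\subset X$ be full. Then every short closed curve in $A$ lies in a compact, contractible, Lipschitz connected set $E\subset A$.
\end{prop}

\begin{proof}
Let $\al:\mathbb S^1\to A$ be a Lipschitz parametrization of the curve. Fix a point $o$ on it and a compact full set $H\subset A$ containing it. The function $s\mapsto|o,\al(s)|_{\hat H}$ is continuous and less than $D_\kappa$.

There is a constant speed shortest curve $\ga_s$ in $H$ from $o$ to $\al(s)$ which is taut. In the CAT($\kappa$) case this follows from the compactness of $H$, and for a bicombing it is Corollary~\ref{cor_taut}. By Corollary~\ref{cor_unique}, the curve $\ga_s$ is unique.

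We claim that $\ga_s$ depends continuously on $s$. By Arzel\`a--Ascoli, it suffices to show that $s_n\to s$ and $\ga_{s_n}\to\beta$ imply $\beta=\ga_s$. In the CAT($\kappa$) case this holds because $\beta$ is a constant speed shortest curve in $H$, and hence taut.

In the case of a bicombing, let $\al_n$ be the constant speed parametrization of $\ga_s$ followed by the small piece of $\al$ from $\al(s)$ to $\al(s_n)$. Some monotone parametrization $\beta_n$ of $\ga_{s_n}$ satisfies $\beta_n\preceq\al_n$. We have $\al_n\to\ga_s$ and $\ell(\al_n)-\ell(\ga_{s_n})\to0$, so $\beta_n\to\beta$ by \eqref{eq_repar}. Hence $\beta\preceq\ga_s$, and Corollary~\ref{cor_taut}(ii) gives $\beta=\ga_s$.

Consequently, the union $E$ of the curves $\ga_s$ is compact and Lipschitz connected. By Corollary~\ref{cor_unique}, the map $(\ga_s(t),\lambda)\mapsto\ga_s(\lambda t)$ is well defined on $E\times[0,1]$. It is continuous, since $E\times[0,1]$ is a quotient of $\mathbb S^1\times[0,1]^2$. So $E$ is contractible.
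\end{proof}

\section{Reduction to a convexity lemma}

The following lemma is proved in the next section. Here we deduce the main results from it. It is not needed for CAT($\kappa$) spaces.

\begin{lem}\label{lem_convex}
Let $X$ be an admissible space with a convex bicombing and let $H\subset X$ be closed and full. Then the taut arcs $\ga^H_{xy}$ form a convex bicombing on each Lipschitz component of $H$, with respect to the intrinsic metric.
\end{lem}

\subsection{Passing to the completion}
In this subsection $X$ is an admissible space with a convex bicombing, $A\subset X$ is full and Lipschitz connected, and $Y$ is the completion of $\hat A$. The letter $H$ stands for compact full subsets of $A$. By Proposition~\ref{prop_hull}, they form a directed family, and along this family $|x,y|_{\hat H}$ decreases to $|x,y|_Y$ for all $x,y\in A$.

\begin{prop}\label{prop_compl}
For $x,y\in A$, the net $(\ga^H_{xy})_H$ converges uniformly in $Y$. The limits $\tau_{xy}$ extend to a convex bicombing $\tau$ on $Y$.
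\end{prop}

\begin{proof}
Fix $x,y\in A$ and $\eps>0$. We claim that there are arbitrarily large $H$ with the following property.
\begin{itemize}
\item[$(*)$] For all $H'\supset H$ and all points $u,v$ on $\ga^H_{xy}$, the arc $\ga^{H'}_{uv}$ lies in the closed $\eps$-neighborhood of $\ga^H_{uv}$ in $Y$.
\end{itemize}
Otherwise there is an infinite chain $H_0\subset H_1\subset\dots$ in which each pair $H_i\subset H_{i+1}$ violates $(*)$ for some points $u_i,v_i$. Put $\al_0=\ga_{xy}^{H_0}$ and fix $k>\nu(\ell(\al_0),\eps)$. Let $Z$ be the Lipschitz component of $x$ in $H_k$, with its intrinsic metric and the bicombing of Lemma~\ref{lem_convex}.

We tighten curves with respect to the bicombing of $Z$. A segment of $X$ which lies in $Z$ is also a segment of $Z$. Therefore Corollary~\ref{cor_min}, applied to the closed subset $Z\cap H_i$ of $Z$, yields arcs which are taut in $H_i\subset X$.

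Suppose that $i<k$ and that $\al_i$ is a monotone Lipschitz parametrization of $\ga^{H_i}_{xy}$. Tightening its part between $u_i$ and $v_i$ within $H_{i+1}$, we obtain a curve $\beta_i\preceq\al_i$ in which this part is replaced by $\ga^{H_{i+1}}_{u_iv_i}$. Tightening all of $\beta_i$ within $H_{i+1}$, we obtain a monotone parametrization $\al_{i+1}\preceq\beta_i$ of $\ga^{H_{i+1}}_{xy}$. The uniform distance between $\al_i$ and $\beta_i$ exceeds $\eps$ in $Y$, and hence in $Z$. So the chain $\al_0\succeq\beta_0\succeq\al_1\succeq\dots\succeq\al_k$ contradicts Lemma~\ref{lem_jumps}. The claim follows.

Take $H$ with $(*)$ and $|x,y|_{\hat H}\leq|x,y|_Y+\eps$. Let $H',u,v$ be as in $(*)$ and put $d=|u,v|_Y$. Both $\ga^H_{uv}$ and $\ga^{H'}_{uv}$ have length at most $d+\eps$. So at time $t$ their distances from $u$ in $Y$ differ from $td$ by at most $\eps$. If $\ga^{H'}_{uv}(t)$ is $\eps$-close to $\ga^H_{uv}(t')$, it follows that $|t-t'|\cdot d\leq3\eps$. Hence
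\begin{equation}\label{eq_cauchy}
\|\ga^H_{uv},\ga^{H'}_{uv}\|_Y\leq5\eps.
\end{equation}

For $u=x$ and $v=y$, this shows that the net is Cauchy. The limits $\tau_{xy}$ are constant speed geodesics. They are reversible and satisfy \eqref{eq_conical} by Lemma~\ref{lem_convex}. Thus $\tau$ extends continuously to all pairs of points of $Y$ and retains these properties.

It remains to verify consistency, and we may assume $x,y\in A$. Let $0\leq a\leq b\leq1$, and put $u=\ga^H_{xy}(a)$ and $v=\ga^H_{xy}(b)$. Then $\ga^H_{uv}$ is the reparametrized restriction of $\ga^H_{xy}$ to $[a,b]$. By \eqref{eq_cauchy}, the curves $\tau_{uv}$ and $\tau_{xy}$ are $5\eps$-close to $\ga^H_{uv}$ and $\ga^H_{xy}$, respectively. Letting $\eps\to0$, we see that $\tau_{xy}|_{[a,b]}$ is the geodesic which $\tau$ selects for its endpoints.
\end{proof}

Limits of Busemann spaces need not be uniquely geodesic, so the next step requires an argument.

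\begin{prop}\label{prop_Bus}
If $X$ is a Busemann space, then so is $Y$.
\end{prop}

\begin{proof}
Let $\pi:Y\to X$ be the $1$-Lipschitz extension of the inclusion. Suppose that some geodesic $\ga$ of $Y$ is not a $\tau$-segment. After passing to a subarc, with endpoints $x$ and $y$, we may assume that $\Ga=\ga\cup\tau_{xy}$ is a Jordan curve. Choose $\theta>0$ such that the $2\theta$-neighborhood of $\Ga$ in $Y$ retracts onto $\Ga$.

Choose rectifiable curves $\ga_n$ in $A$ which converge uniformly to $\ga$ in $Y$. Choose $H_n\supset\ga_n$ so large that the taut arcs $\eta_n$ of $H_n$ with the same endpoints converge to $\tau_{xy}$. Let $M_n\subset X$ be the filling of the closed curve $\Ga_n=\ga_n\cup\eta_n$.

A cone over $\Ga_n$, formed with the taut arcs of $H_n$, is compact and contractible in $\hat H_n$. On this cone the topologies of $\hat H_n$, $Y$ and $X$ agree, and it contains $M_n$. For large $n$, the retraction maps $\Ga_n$ to $\Ga$ with degree one. Hence there are points $p_n\in M_n$ with $|p_n,\Ga|_Y\geq2\theta$, and so $|p_n,\Ga_n|_Y\geq\theta$ for large $n$.

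Since $\eta_n$ is taut in $H_n\supset M_n$, Proposition~\ref{prop_chord} gives a segment of $X$ in $M_n$ which passes through $p_n$ and has its endpoints $u_n,v_n$ on $\ga_n$. This segment equals $\tau_{u_nv_n}$, and $|u_n,v_n|_Y=|u_n,v_n|_X$. In the limit we find $u,v\in\ga$ with $\tau_{uv}\not\subset\ga$ and $|u,v|_Y=|\pi(u),\pi(v)|_X$.

We now start again with the part of $\ga$ between $u$ and $v$. Thus we may assume in addition that $|x,y|_Y=|\pi(x),\pi(y)|_X$. As geodesics in $X$ are unique, $\pi$ maps $\Ga$ onto a segment $J$ with endpoint $e=\pi(x)$. Closed neighborhoods of $J$ are convex, so $M_n\subset\bar N_{\delta_n}(J)$ with $\delta_n\to0$. Apply Proposition~\ref{prop_chord} to the sets
\[K^+=\{k\in\Ga_n:|e,k|_X\geq|e,p_n|_X\},\qquad K^-=\{k\in\Ga_n:|e,k|_X\leq|e,p_n|_X\}.\]
The resulting segment lies in $A$, so it extends at least $\theta$ on either side of $p_n$. In the limit we obtain a subsegment of $J$ and an interior point $p$ of it, such that both its endpoints lie on the same side of $p$ in $J$. This is absurd.
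\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Assume (a). A singular chain has compact image. So if a Jordan curve is null-homologous modulo $2$ in $B\setminus\{p\}$, then its filling in $B$ misses $p$. This filling does not depend on the small ball $B$, since the intersection of two small balls containing the curve contains a cone over it. Consequently, $A$ is full if $X$ has a convex bicombing. In the CAT($\kappa$) case, $A\cap B$ is full in $B$ for every small ball $B$.

Let $\mathcal C$ be the class of CAT($\kappa$) spaces. A short closed curve in $A$ lies in a small ball $B$. Proposition~\ref{prop_contr} places it in a compact, contractible, Lipschitz connected set $E\subset A\cap B$. By Theorem~\ref{thm_LS}, the space $\hat E$ is CAT($\kappa$). This proves (b).

For (c), consider a quadrilateral of perimeter less than $2D_\kappa$ in the completion $Y$ of $\hat A$. Approximate its vertices by points of $A$ and join these cyclically by almost shortest curves in $A$. By (b), the resulting closed curves lie in CAT($\kappa$) spaces $\hat E_n$ with $E_n\subset A$. The side lengths of the approximating quadrilaterals in $\hat E_n$ converge to the given ones, and their diagonals are at least as long in $\hat E_n$ as in $Y$. A partial limit of the corresponding quadrilaterals in $M^2_\kappa$ verifies the four-point condition. So $Y$ is CAT($\kappa$).

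For the other two classes, Proposition~\ref{prop_contr} and Lemma~\ref{lem_convex} provide a set $E$ such that $\hat E$ has a convex bicombing. If $X$ is a Busemann space, then all geodesics of $\hat E$ are taut, and hence unique. This proves (b). Statement (c) is given by Propositions~\ref{prop_compl} and~\ref{prop_Bus}.

Conversely, let $\Ga\subset A$ be a short Jordan curve. If (b) holds, put $Z=\hat E$ for a set $E\supset\Ga$ as in (b). If $A$ is closed and (c) holds, put $Z=\hat A$. In both cases $Z\in\mathcal C$, so $\Ga$ contracts in a small ball of $Z$. The inclusion maps this ball into $A\cap B$ for a small ball $B$ of $X$. Hence (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We verify that $A$ has no holes. Let $\Ga\subset A$ be a short Jordan curve and let $p\notin A$. Then $\Ga$ is null-homologous in $X\setminus\{p\}$. It is also null-homologous in some open ball $O\supset\Ga$ of radius less than $D_\kappa/2$. If $p\notin O$, we are done. Otherwise $O$ and $X\setminus\{p\}$ cover $X$. Since $H_2(X)=0$, the Mayer--Vietoris sequence shows that $\Ga$ is null-homologous in $O\setminus\{p\}$.
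\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_major}]
The proof that (a) implies (b) did not use that $A$ is Lipschitz connected. It remains to apply Reshetnyak's majorization theorem \cite{AKP} in the CAT($\kappa$) space $\hat E$.
\end{proof}

\section{Proof of the convexity lemma}

Throughout this section $X$ is an admissible space with a convex bicombing.

\subsection{Convex sets with a common point}
Let $U\subset X$ be a union of finitely many closed convex sets which have a common point. Then $U$ is closed and star-shaped, hence full and Lipschitz connected. If $y'\in U$ is close enough to a given $y\in U$, then $yy'\subset U$. In particular, $U$ and $\hat U$ have the same topology.

Write $\ga_{xy}=\ga^U_{xy}$. By tautness, this arc meets each of the convex sets in a segment or not at all. So it is a polygon. A \emph{corner} is an interior point near which it is not a segment.

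\begin{lem}\label{lem_corner}
Let $o,y\in U$. If $y'\in U$ is sufficiently close to $y$, then every corner of $\ga_{oy}$ is a corner of $\ga_{oy'}$.
\end{lem}

\begin{proof}
We argue by induction on the number of corners, which we may assume to be positive. Let $P$ be the finite set consisting of $o$, $y$ and the corners of $\ga_{oy}$.

The distance function to the segment $oy$ is convex, and its maximum on $P$ is attained only at corners. If it is attained at several corners, we add a small multiple of the distance function to one of them. This replaces the set of maximum points by a proper subset. After finitely many steps we obtain a continuous convex function $f$ whose maximum on $P$ is attained only at one corner $b$.

Choose $\lambda>0$ such that the convex function $g=f+\lambda|b,\cdot|$ is less than $f(b)$ on $P\setminus\{b\}$. Let $y'$ be so close to $y$ that $yy'\subset U$ and $g(y')<f(b)$. The curve $\ga_{oy}\cup yy'$ lies in the closed convex set $\{g\leq f(b)\}$. By Corollary~\ref{cor_taut}(i), so does $\ga_{oy'}$. Thus $f<f(b)$ on $\ga_{oy'}\setminus\{b\}$.

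If $\ga_{oy'}$ missed $b$, then $\ga_{oy'}\cup y'y$ would lie in $\{f\leq a\}$ for some $a<f(b)$. The same would then hold for $\ga_{oy}$, which is false. So $b$ is an interior point of $\ga_{oy'}$ at which the convex function $f$ has a strict maximum. Hence $b$ is a corner of $\ga_{oy'}$. The two arcs agree between $o$ and $b$, and the induction hypothesis applies to $\ga_{by}$.
\end{proof}

\begin{lem}\label{lem_star}
The taut arcs form a convex bicombing on $\hat U$.
\end{lem}

\begin{proof}
Reversibility and consistency follow from uniqueness. Fix $o\in U$ and $t\in[0,1]$. By \eqref{eq_conical}, we have to show that $h(y)=\ga_{oy}(t)$ defines a $t$-Lipschitz self-map of $\hat U$. Let $b(y)$ be the last corner of $\ga_{oy}$, or $o$ if there is none, and put $U_b=\{y\in U:b(y)=b\}$.

First, $h$ is continuous. Indeed, if $y'$ is close to $y$, then $\ga_{oy'}$ passes through $b=b(y)$ by Lemma~\ref{lem_corner}. The remaining part $\ga_{by'}$ has length at most $|b,y|+|y,y'|$ and lies in the closed $|y,y'|$-neighborhood of the segment $by$. So it converges to $\sigma_{by}$ as $y'\to y$.

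Next we show that $|h(y),h(z)|_X\leq t\cdot|y,z|_X$ for $y,z\in U_b$. We may assume $r=|b,y|\geq r'=|b,z|$. Put $e=(1-t)\cdot\ell(\ga_{ob})$. If $tr'\leq e$, then $h(z)$ lies on $\ga_{ob}$. In this case $h(y)$ and $h(z)$ are joined by a subarc of $\ga_{oy}$ of length $t(r-r')\leq t\cdot|y,z|$.

If $tr'>e$, let $y_u\in by$ and $z_u\in bz$ denote the points at distance $u$ from $b$. The function
\[\psi(u)=|y_{tr-u},z_{tr'-u}|\]
is convex on $[0,tr']$. We have $\psi(0)\leq t\cdot|y,z|$ by \eqref{eq_conical}, and $\psi(tr')=t(r-r')\leq t\cdot|y,z|$. Hence $|h(y),h(z)|=\psi(e)\leq t\cdot|y,z|$.

By Lemma~\ref{lem_corner}, the number of corners of $\ga_{oy}$ is a lower semicontinuous function of $y$, and $b(y)$ is locally constant on each of its level sets. Therefore the sets $U_b$ are Borel, and a compact set meets only countably many of them.

Let $\eta$ be a unit speed curve in $U$. Any parameter interval $[s,s']$ splits into countably many disjoint Borel sets on which $h\circ\eta$ is $t$-Lipschitz. So its image under $h\circ\eta$ has one-dimensional Hausdorff measure at most $t(s'-s)$. This image is connected, so its diameter obeys the same bound. Thus $\ell(h\circ\eta)\leq t\cdot\ell(\eta)$, as required.
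\end{proof}

\subsection{Unions of balls}
Let $V\subset X$ be a connected union of finitely many closed balls. For $x\in V$, choose $R_x>0$ such that $\bar B_{R_x}(x)$ meets only those balls which contain $x$, and put
\[U_x=V\cap\bar B_{R_x}(x),\qquad W_x=V\cap B_{R_x/3}(x).\]
Both sets are star-shaped around $x$. In particular, $V$ is locally contractible and has the same topology as the complete space $\hat V$.

\begin{lem}\label{lem_balls}
The universal covering $\tilde V$ of $\hat V$ has a convex bicombing which is locally given by lifts of taut arcs of the sets $U_x$.
\end{lem}

\begin{proof}
Lemma~\ref{lem_star} applies to $U_x$. The set $W_x$ is an open ball both in $\hat U_x$ and in $\hat V$, and the two metrics agree on it. So the taut arcs of $U_x$ define a convex bicombing on $W_x\subset\hat V$. These arcs are taut in $V$, because $\bar B_{R_x}(x)$ is convex.

If $W_x$ meets $W_{x'}$ and $R_x\geq R_{x'}$, then $W_{x'}\subset U_x$. By uniqueness of taut arcs in $U_x$, the two bicombings agree where both are defined. We obtain a local convex bicombing on $\hat V$. As the sets $U_x$ are star-shaped, it lifts to $\tilde V$, and Theorem~\ref{thm_CH} applies.
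\end{proof}

\subsection{Conclusion}
We finish by approximating a compact set with unions of balls and passing to their universal coverings. This device is taken from \cite[Section~7]{LS}.

\begin{proof}[Proof of Lemma~\ref{lem_convex}]
Only \eqref{eq_conical} has to be verified. By Proposition~\ref{prop_contr}, the three taut arcs between given points $o,y,z$ lie in a compact, contractible, Lipschitz connected subset of $H$. They remain taut in this subset. So we may assume that $H$ itself is compact, contractible and Lipschitz connected.

Cover $H$ by finitely many closed balls of radius $1/n$ with centers in $H$, and let $V_n$ be their union. Since $H$ is contractible, its inclusion lifts to a length preserving map $\iota_n:H\to\tilde V_n$. For $x,y\in H$, let $\ga^n_{xy}$ be the projection to $V_n$ of the segment of $\tilde V_n$ from $\iota_n(x)$ to $\iota_n(y)$. By Lemma~\ref{lem_balls},
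\begin{equation}\label{eq_approx}
|\ga^n_{oy}(t),\ga^n_{oz}(t)|_X\leq t\cdot|y,z|_{\hat H}\qquad\text{for all }o,y,z\in H.
\end{equation}

We claim that $\ga^n_{xy}$ converges to $\ga=\ga^H_{xy}$. Let $\mathcal F_n$ be the family of curves in $V_n$ which are homotopic to $\ga$ in $V_n$ with fixed endpoints. It is closed under uniform convergence, since $V_n$ is closed and locally contractible. By Corollary~\ref{cor_min}, there is a minimal $\beta_n\in\mathcal F_n$ with $\beta_n\preceq\ga$.

Suppose that $\beta_n$ maps an interval $I$ into one of the contractible sets $W_w\subset V_n$, and that the segment between the ends of $\beta_n|_I$ lies in $V_n$. Then this segment lies in $W_w$, so $T_I\beta_n\in\mathcal F_n$ and $T_I\beta_n=\beta_n$. Thus $\beta_n$ runs monotonically along a taut arc as long as it stays in $W_w$. By (P1), applied to the bicombing of $\tilde V_n$, its lift from $\iota_n(x)$ to $\iota_n(y)$ traces a segment. So $\ga^n_{xy}$ is the constant speed parametrization of $\beta_n$.

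The curves $\beta_n$ are $\ell(\ga)$-Lipschitz and lie in $\bar N_{1/n}(H)$, so they form a precompact family. Every partial limit $\beta$ lies in $H$ and satisfies $\beta\preceq\ga$. Corollary~\ref{cor_taut}(ii) gives $\beta_n\to\ga$. By semicontinuity, $\ell(\beta_n)\to\ell(\ga)$, and the claim follows from \eqref{eq_repar}.

Passing to the limit in \eqref{eq_approx}, we see that $y\mapsto\ga^H_{oy}(t)$ is $t$-Lipschitz as a map from $\hat H$ to $H\subset X$. It therefore multiplies lengths of curves by at most $t$, and so it is $t$-Lipschitz as a map to $\hat H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_open}]
The image of a continuous map $\mathbb S^n\to O$ with $n\geq2$ lies in a connected finite union $V\subset O$ of closed balls. By Lemma~\ref{lem_balls}, the universal covering of $V$ is contractible. Hence $O$ is aspherical.

If $H_1(O)=0$, then $O$ is full. Every loop in $O$ is homotopic in $O$ to a closed polygon, and this polygon contracts in $O$ by Proposition~\ref{prop_contr}.
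\end{proof}

\end{document}
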